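\documentclass{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\hf}{\tfrac12}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xx}{\mathbf{x}}

\title[Twenty-Vertex Configurations without Domain Walls]{Exact Enumeration of Twenty-Vertex Configurations without Domain Walls, and a Product Formula for the Cyclically Symmetric Hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formula of Izergin--Korepin type for triangular ice on a domain with no domain wall: the equilateral triangle with alternating boundary edges.
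The partition function, with arbitrary anisotropy and $N$ spectral parameters, is an explicit sum of $3^N$ products.
It specializes to the number of Eulerian orientations of the triangular grid graph, and its loop version gives the partition function of the critical $Q$-state Potts model on that graph for every $Q$.
A similar formula holds for cyclically symmetric configurations on a torus.
The same method shows that the cyclically symmetric twenty-vertex configurations on a regular hexagon with alternately incoming and outgoing sides are counted by a trigonometric product of Kasteleyn type.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{twenty-vertex configuration} (\emph{$20$V configuration}) directs the edges of a piece of the triangular lattice so that three edges enter and three edges leave each vertex.
Baxter \cite{Bax69} found by the Bethe ansatz that the bulk growth rate is $3\sqrt3/2$ per vertex, and Kelland \cite{Kel} treated more general weights.

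Exact enumeration on finite domains began with Di Francesco and Guitter \cite{DFG}.
Di Francesco \cite{DF} then studied a quadrangle and conjectured a product formula, which is proved in \cite{KKS,CHK}.
Yoshida \cite{Yos} used Yang--Baxter moves to relate this quadrangle to the Gelfand--Tsetlin patterns of Fischer and Schreier-Aigner \cite{FSA}, and obtained a product formula when one side is left free.

These formulas, like Kuperberg's for the symmetry classes of alternating sign matrices \cite{Kup}, concern domains with \emph{domain walls}, that is, sides on which the boundary edges all enter or all leave.
Domain walls are essential in the method of Korepin and Izergin \cite{Kor,Ize}, because they freeze a row and a column once a spectral parameter is specialized.
They also keep the model away from its bulk behavior.
It is therefore natural to ask whether a domain without domain walls can have a closed formula.

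Our first purpose is to show that it can.
Let $T_N$ be the \emph{triangular grid graph}, an equilateral triangle of the lattice with $N$ vertices on each side.
Let the boundary edges enter and leave alternately all around it, as they do on the west side of Di Francesco's quadrangle.
The $20$V configurations are then the Eulerian orientations of $T_N$, and their numbers begin $1,2,10,126,4058$.

To state the formula, fix $\eta\in\mathbb C$ with $\sin2\eta\ne0$ and put $[u]=\sin(\eta u)$.
We write $[a\pm b]=[a+b][a-b]$, and $[a\pm b\pm c]$ for the corresponding product of four factors.
We treat two models at once, with the following data.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & $d$ & $\kappa(v)$ & $h(x)$\\ \hline
ice model & $2$ & $[3]+[v]$ & $[x+\hf]/[x-\hf]$\\
loop model & $2\cos3\eta$ & $[3+v]$ & $[2x+1]/[2x-1]$
\end{tabular}
\end{center}
Put $C=[1]+[3]=[2]^2/[1]$ and
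\[
D(u)=\frac{[u\pm2]}{[u\pm1]},\qquad
p_+(x)=p_-(-x)=\frac{[1]}{[2]}\,\frac{\kappa(2x)}{[2x]}\,h(x),\qquad
p_0(x)=h(1+x)h(1-x).
\]
With rows $\sigma$ and columns $\tau$ in the order $+,0,-$, let
\[
\bigl(g_{\sigma,\tau}(u)\bigr)=
\begin{pmatrix}
1&D(u-1)&D(u-1)D(u-2)\\
D(u+1)&D(u)&D(u-1)\\
D(u+1)D(u+2)&D(u+1)&1
\end{pmatrix}.
\]
Finally, for $\xx=(x_1,\dots,x_N)$, define
\begin{equation}\label{eq:S}
S_N(\xx)=\sum_{\sigma\in\{+,0,-\}^N}\ \prod_{i=1}^Np_{\sigma_i}(x_i)\prod_{i<j}g_{\sigma_i,\sigma_j}(x_i-x_j)\,g_{\sigma_i,-\sigma_j}(x_i+x_j).
\end{equation}
In Definition~\ref{def:three} we introduce the partition function $Z_N(\xx)$ of a triangle with three reflecting sides and spectral parameters $\xx$.
In the ice model it is a six-vertex partition function with $\Delta=-\cos3\eta$.

\begin{theo}\label{thm:main}
In both the ice model and the loop model,
\[
Z_N(\xx)=C^N\prod_{i<j}[2\pm x_i\pm x_j]\cdot S_N(\xx).
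\]
\end{theo}

The graph $T_N$ appears at $\xx=(\hf,\dots,\hf)$.
Individual summands of \eqref{eq:S} have poles there, but their sum is holomorphic if $[3]\neq0$.
Its value is obtained by setting $x_j=\hf+j\varepsilon$ and adding the constant terms in $\varepsilon$.

\begin{theo}\label{thm:grid}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item The number of Eulerian orientations of $T_N$ is $2^{-N}S_N(\hf,\dots,\hf)$, computed in the ice model with $\eta=\pi/4$.
\item Let $w=2\cos2\eta-1\notin\{1,-1,-2,-3\}$ and $Q=w^3+3w^2$. Then, in the loop model,
\[
\sum_{F\subseteq E(T_N)}Q^{k(F)}w^{|F|}=w^{N(N+1)/2}\Bigl(\frac{w+3}{w+1}\Bigr)^{N}S_N(\hf,\dots,\hf),
\]
where $k(F)$ is the number of components of the spanning subgraph with edge set $F$.
\end{enumerate}
\end{theo}

The curve $Q=w^3+3w^2$ is the critical curve of the Potts model on the triangular lattice \cite[Chapter~12]{Bax82}.
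The left side in (b) is a polynomial in $w$, so the four excluded values are covered by taking limits.

One can also do without a boundary altogether.
Let $\mathcal H_n$ be the regular hexagon of side length $n$ whose sides are parallel to the lattice lines and whose center is the center of a face.
It contains $3n^2$ lattice points, and each side is crossed by $2n$ edges.
A configuration is \emph{cyclically symmetric} if it is invariant under the rotation by $120^\circ$ about the center.
Put
\[
\overline S_N(\xx)=\sum_{\sigma\in\{+,0,-\}^N}\ \prod_{i=1}^N\bar p_{\sigma_i}\prod_{i<j}g_{\sigma_i,\sigma_j}(x_i-x_j),
\qquad \bar p_+=\frac{e^{\ii\eta}}{2\cos\eta},\quad \bar p_0=1,\quad \bar p_-=\frac{e^{-\ii\eta}}{2\cos\eta}.
\]

\begin{theo}\label{thm:torus}
The ice partition function of the pillow in Definition~\ref{def:three} is
\[
P_N(\xx)=C^N\prod_{i<j}[2\pm(x_i-x_j)]\cdot\overline S_N(\xx).
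\]
In particular, the torus obtained by gluing the opposite sides of $\mathcal H_n$ carries $2^n\,\overline S_{2n}(\hf,-\hf,\dots,\hf,-\hf)$ cyclically symmetric $20$V configurations, where $\eta=\pi/4$.
\end{theo}

Our second purpose is to give a new product formula for the uniform model.
It concerns the analogue, for triangular ice, of cyclically symmetric plane partitions.

\begin{theo}\label{thm:hex}
Let the edges crossing three alternate sides of $\mathcal H_n$ be incoming, and let those crossing the other three sides be outgoing.
The number of cyclically symmetric $20$V configurations on $\mathcal H_n$ is
\[
\prod_{j=1}^{n}\prod_{k=1}^{n}\Bigl(4\sin^2\frac{(2j-1)\pi}{2n}+4\sin^2\frac{k\pi}{n}\Bigr)^{1/2}=2,\ 12,\ 224,\ 13328,\ \dots
\]
\end{theo}

The square of this product is one of the Pfaffians in Kasteleyn's formula for the domino tilings of the $2n\times2n$ torus \cite{Kas}.
The closest earlier statement is a conjecture of \cite{DFG}, which relates $20$V configurations on a different domain to domino tilings of a square.

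We know of no earlier formula like Theorems~\ref{thm:main}--\ref{thm:torus}.
For an arbitrary fixed boundary, the perimeter Bethe ansatz \cite{Bax87} gives a sum over the permutations of all the lattice lines.
On tori and cylinders one has sums over the solutions of the Bethe equations, which are evaluated size by size in \cite{JJZ,BJJNZ}.
The Potts model on $T_N$ was studied through series expansions in \cite{VJ}.
Unlike Izergin's formula, \eqref{eq:S} is not a determinant, and we derive neither a polynomial-time algorithm nor asymptotics from it.

The proofs follow Korepin's scheme of symmetry, degree and recursion, and the symmetry arguments are those of \cite{Skl,Kup}.
The new ingredient is a recursion in which nothing freezes.
When two spectral parameters differ by $2$, two closed lines merge into a single line of the same kind, which reflects the relation $1+\omega=-\omega^2$ for $\omega=e^{2\pi\ii/3}$.
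This recursion has the form of the bound-state equation for form factors of the Bullough--Dodd model.
We borrowed the shape of its solution, and the matrix $g$, from the free-field formulas for those form factors and for the deformed Virasoro algebra of type $A_2^{(2)}$ \cite{BL,HJKOS,Ale}, but we use no result from there.
The lattice on a cone that underlies Theorem~\ref{thm:hex} was introduced in \cite{GZJ}, and \cite{GG} expresses its partition function as a shuffle product.
What we add is its factorization at $\eta=\pi/4$.

\textbf{The plan of the paper is the following.}
Section~\ref{sec:def} defines the three partition functions.
Section~\ref{sec:moves} derives their recursions from Yang--Baxter moves.
Section~\ref{sec:sum} solves the recursions for the triangle and the pillow, and Section~\ref{sec:res} solves the one for the cone.
Section~\ref{sec:proofs} returns to the triangular lattice and proves the theorems above.

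\section{The triangle, the pillow and the cone}\label{sec:def}

\subsection{Diagrams and their weights}
\begin{defi}
A \emph{diagram} is a plane graph whose vertices have degree four, possibly with boundary edges and with closed curves that contain no vertex.
Each corner at a vertex carries a complex number, its \emph{angle}.
Opposite corners have equal angles, and the angles of adjacent corners add up to $3$.

In the \emph{ice model} we sum over the orientations with two incoming edges at every vertex.
A vertex has weight $[3]$ if its incoming edges are opposite, and weight $[3-v]$ if they bound a corner of angle $v$.

In the \emph{loop model} we sum over the two smoothings of every vertex.
The smoothing that merges the two corners of angle $v$ has weight $[3-v]$, and each closed curve has weight $2\cos3\eta$.
\end{defi}

In both models the weights multiply, and a closed curve without vertices contributes $d$.
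One should think of the unit angle as $60^\circ$.

Our diagrams consist of rows, numbered from the bottom, and columns, numbered from the left.
We write $(j,i)$ for the vertex in row $j$ and column $i$.
Where a row with parameter $r$ crosses a column with parameter $y$, the angles are
\begin{equation}\label{eq:angles}
1+r-y\quad\text{(southwest and northeast)},\qquad 2-r+y\quad\text{(northwest and southeast)}.
\end{equation}

\subsection{The three partition functions}
\begin{defi}\label{def:three}
The \emph{triangle} has $2N$ rows and $2N$ columns, and row $j$ crosses column $i$ exactly when $i<j$.
The east end of row $i$ is joined to the south end of column $i$.
For $1\le k\le N$, rows $2k-1,2k$ have parameters $x_k,-x_k$ and their west ends are joined.
Columns $2k-1,2k$ have parameters $-x_k,x_k$ and their north ends are joined.
The partition function, in either model, is $Z_N(\xx)$.

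Next take a full $N\times N$ grid in which row $i$ and column $i$ have parameter $x_i$.
Join the west end of row $i$ to the south end of column $i$, by nested arcs around the southwest corner.
The \emph{pillow} is obtained by also joining the east end of row $i$ to the north end of column $i$, around the northeast corner.
The \emph{cone} is obtained by instead requiring the east ends to be incoming and the north ends to be outgoing.
Their partition functions in the ice model are $P_N(\xx)$ and $H_N(\xx)$.
We put $Z_0=P_0=H_0=1$.
\end{defi}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7,thick]
\foreach \j in {1,...,4} \draw[rounded corners] (0.4,\j)--(\j,\j)--(\j,4.6);
\foreach \j in {1,3} {\draw (0.4,\j) arc (270:90:0.5); \draw (\j,4.6) arc (180:0:0.5);}
\node[left] at (-0.1,1) {$x_1$}; \node[left] at (-0.1,2) {$-x_1$};
\node[left] at (-0.1,3) {$x_2$}; \node[left] at (-0.1,4) {$-x_2$};
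\node at (0.9,5.5) {$-x_1$}; \node at (2,5.5) {$x_1$};
\node at (2.9,5.5) {$-x_2$}; \node at (4,5.5) {$x_2$};
\begin{scope}[shift={(9.5,2.2)},scale=0.75]
\foreach \j/\r in {1/0.5,2/1.5,3/2.5} {
 \draw[>->] (3.9,\j)--(0.5,\j) arc (90:360:\r)--(\j,3.8);
 \node[right] at (3.9,\j) {$x_\j$}; \node[above] at (\j,3.8) {$x_\j$};}
\end{scope}
\end{tikzpicture}
\caption{The triangle for $N=2$ and the cone for $N=3$.}\label{fig:diagrams}
\end{figure}

All three partition functions are entire in $\eta$ and $\xx$.
We write $z_i=e^{2\ii\eta x_i}$ throughout.

\section{Yang--Baxter moves and the merging of two lines}\label{sec:moves}

\subsection{Local moves}
Let $R(v)$ be a vertex drawn with two legs below and two above, with angle $v$ in its top and bottom corners.
On parallel strands, $R_i(v)$ denotes this vertex on strands $i,i+1$.
Products are read from top to bottom.
A \emph{curl of angle $v$} is a vertex at which the two legs bounding a corner of angle $v$ are joined to each other.

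\begin{lemm}\label{lem:local}
The following relations hold in both models.
\begin{enumerate}[label=\upshape(R\arabic*),start=0]
\item $R(0)$ equals $[3]$ times two vertical strands.
\item A curl of angle $v$ equals $\kappa(v)$ times an arc joining the other two legs.
\item $R(u)R(v)=R(v)R(u)$, and $R(v)R(-v)$ equals $[3\pm v]$ times two vertical strands.
\item $R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)$. In other words, a triangular face whose angles add up to $3$ can be flipped.
\end{enumerate}
\end{lemm}
\begin{proof}
In the ice model, $R(v)$ acts as $[3-v]$ on the two states with parallel arrows, and as $\left(\begin{smallmatrix}[3]&[v]\\ [v]&[3]\end{smallmatrix}\right)$ on the other two states.
The two orientations of a curl have weights $[3]$ and $[v]$.
In the loop model, $R(v)=[3-v]+[v]e$, where $e$ is a cup above a cap and $e^2=de$.
Hence (R0)--(R2) follow from $[3]^2-[v]^2=[3\pm v]$ and $[3-v]+2\cos(3\eta)[v]=[3+v]$.
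Relation (R3) is the Yang--Baxter equation for these weights \cite[Chapters~9 and~12]{Bax82}.
\end{proof}

Note that $\kappa(1)\kappa(-1)=[2][4]$ in both models.

\begin{lemm}\label{lem:grid}
In \textup{(i)--(iii)}, let two adjacent columns with parameters $(y,y')$, from left to right, cross a set of consecutive rows.
\begin{enumerate}[label=\upshape(\roman*)]
\item A vertex $R(y'-y)$ on these columns below the rows can be moved above the rows, after which the columns have parameters $(y',y)$.
Likewise, on adjacent rows with parameters $(r,r')$, from bottom to top, a vertex with angle $r-r'$ in its west and east corners can be moved from west to east, exchanging $r$ and $r'$.
\item If $y'=y+3$ and the columns are joined below the rows, this arc can be pulled above the rows. A row with parameter $r$ contributes the factor $[3\pm(2-r+y)]$.
\item If the columns are joined both below and above the rows, then $y$ and $y'$ can be exchanged.
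\item Let a column with parameter $y$ cross adjacent rows with parameters $(r,-r)$ that are joined immediately to its west. Then $y$ can be replaced by $-1-y$ at these two vertices.
\end{enumerate}
\end{lemm}
\begin{proof}
The two corners that lie between the columns and below a row have angles $2-r+y$ and $1+r-y'$, with sum $3+y-y'$.
So (i) follows from (R3), the case of rows being the same, and (ii) follows from (R2).
For (iii), insert $R(y'-y)$ just above the lower arc and move it to the upper arc.
It is a curl of angle $y'-y$ in both positions.
The factor $\kappa(y'-y)$ can be cancelled for generic $y'$, and continuity gives the general case.
In (iv) the two vertices bound a bigon with angles $2-r+y$ and $1-r-y$, and these can be exchanged by (R2).
\end{proof}

\subsection{The recursion for the triangle}
We abbreviate $\xx'=(x_3,\dots,x_N)$.

\begin{prop}\label{prop:Z}
In both models, $Z_N$ has the following properties.
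\begin{enumerate}[label=\upshape(\alph*)]
\item It is symmetric in $x_1,\dots,x_N$ and even in each variable.
\item It is a polynomial of degree at most $2(N-1)$ in $z_1+z_1^{-1}$, and
\[
\lim_{z_1\to\infty}\frac{Z_N(\xx)}{\prod_{k\ge2}[2\pm x_1\pm x_k]}=d\,\kappa(1)\,Z_{N-1}(x_2,\dots,x_N).
\]
\item For $N\ge2$,
\[
Z_N(x+1,x-1,\xx')=[2][3][4]\,\kappa(2+2x)\kappa(2-2x)\prod_{k\ge3}[3\pm x\pm x_k]\cdot Z_{N-1}(x,\xx').
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $A(\mathbf r)$ be the triangle without its west and north arcs, with row parameters $r_1,\dots,r_{2N}$ and column parameters $-r_1,\dots,-r_{2N}$.
Factors on the right of $A$ are attached to its west ends, and factors on the left to its north ends.
We claim that
\begin{equation}\label{eq:exchange}
A(\mathbf r)\,R_i(v)=R_i(v)\,A(\dots,r_{i+1},r_i,\dots),\qquad v=r_i-r_{i+1}.
\end{equation}
Move the extra vertex east by Lemma~\ref{lem:grid}(i) until it forms a bigon with the vertex $(i+1,i)$, and exchange the two by (R2).
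It now lies on columns $i,i+1$, and Lemma~\ref{lem:grid}(i) moves it to the north ends.
This proves \eqref{eq:exchange}.

Write $U$ for the west arcs and $U^*$ for the north arcs, so that $Z_N=U^*AU$.
For $i=2k-1$, closing up \eqref{eq:exchange} gives a curl of angle $2x_k$ on each side.
Thus $Z_N$ is even in $x_k$.

Now number four consecutive rows with parameters $(x,-x,y,-y)$ by $1,2,3,4$, and put
\[
M=R_2(-x-y)\,R_1(x-y)\,R_3(y-x)\,R_2(x+y).
\]
By \eqref{eq:exchange}, $A(x,-x,y,-y)M=MA(y,-y,x,-x)$.
The diagram $R_3(v)R_2(u)U$ is a bigon with angles $v$ and $3-u$, so by (R2) it equals $R_1(v)R_2(u)U$.
Two more uses of (R2) give $MU=[3\pm x\pm y]\,U$.
In the same way $U^*M=[3\pm x\pm y]\,U^*$.
Hence $Z_N$ is symmetric.

(b) The vertex $(2,1)$ is a curl of angle $1$.
After its removal we have the triangle for $x_2,\dots,x_N$, with one extra closed line formed by two columns next to the west arcs.
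Let $L(y,y')$ be the partition function when these columns have parameters $(y,y')$.
By Lemma~\ref{lem:grid}(iii),(iv),
\begin{equation}\label{eq:L}
Z_N=\kappa(1)L(-x_1,x_1),\qquad L(y,y')=L(y',y)=L(-1-y,y').
\end{equation}
The extra line has $4(N-1)$ vertices, whose weights are Laurent polynomials in $e^{\ii\eta x_1}$ with exponents in $\{-1,0,1\}$.
In the loop model, the shift $x_1\mapsto x_1+\pi/\eta$ negates all these weights.
In the ice model it negates all except the weights $[3]$.
Those occur where the arrows along the line change direction, and so an even number of times.
Thus $Z_N$ is a Laurent polynomial in $z_1$, and evenness gives the first assertion.

The two columns have equally many vertices, so the coefficient of $z_1^{2(N-1)}$ in $L(x_1-1-t,x_1+t)$ does not depend on $t$.
For $t=0$ this function is $L(-x_1,x_1)$, by \eqref{eq:L}.
For $t=1$ it is $d\prod_{k\ge2}[3\pm x_1\pm x_k]\,Z_{N-1}$, by Lemma~\ref{lem:grid}(ii).
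The limit follows.

(c) The reader may follow the steps on the left of Figure~\ref{fig:diagrams}.
For $x_1=x+1$ and $x_2=x-1$, the southwest angles in the first four rows are
\[
\begin{array}{c|cccccc}
\text{vertex}&(2,1)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)\\ \hline
\text{angle}&1&1+2x&-1&3&1-2x&1
\end{array}
\]
Remove the curl $(2,1)$.
By (R0), the vertex $(4,1)$ joins its west leg to its south leg and its north leg to its east leg.
This turns $(3,1)$ into a curl at its northwest corner, of angle $2-2x$.
Removing that curl turns $(3,2)$ into a curl of angle $-1$, which we remove as well.
These four steps give the factor
\[
\kappa(1)\,[3]\,\kappa(2-2x)\,\kappa(-1)=[2][3][4]\,\kappa(2-2x).
\]
The remaining vertices $(4,2)$ and $(4,3)$ form the diagram $R_1(2+2x)R_2(2)U$, where $U$ now denotes arcs joining columns $1,2$ and columns $3,4$ from below.
This diagram lies below rows $5,\dots,2N$, on four columns with parameters
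\[
(-x-1,\ x+1,\ 1-x,\ x-1).
\]
Move $R_1(2+2x)$ north by Lemma~\ref{lem:grid}(i).
There it is a curl and gives $\kappa(2+2x)$.
Then move $R_2(2)$ north.
The columns now have parameters $(x+1,\,1-x,\,-x-1,\,x-1)$.

By Lemma~\ref{lem:grid}(iv), the first parameter may be replaced by $-x-2$.
Lemma~\ref{lem:grid}(ii) then removes the first two columns, with the factor $\prod_{k\ge3}[3\pm x\pm x_k]$.
This joins the two left legs of $R_2(2)$, which becomes a curl of angle $1$.
What is left is $\kappa(1)L(-x-1,x-1)$, where $L$ now refers to the triangle for $\xx'$.
By \eqref{eq:L},
\[
L(-x-1,x-1)=L(x,x-1)=L(x-1,x)=L(-x,x),
\]
and $\kappa(1)L(-x,x)=Z_{N-1}(x,\xx')$.
\end{proof}

\subsection{The recursions for the pillow and the cone}
\begin{prop}\label{prop:PH}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item The functions $P_N$ and $H_N$ are symmetric.
\item They are Laurent polynomials in $z_1$ with exponents between $-(N-1)$ and $N-1$.
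As $z_1\to0$, their quotients by $\prod_{k\ge2}[2\pm(x_1-x_k)]$ tend to $2C\,P_{N-1}(x_2,\dots,x_N)$ and $C\,H_{N-1}(x_2,\dots,x_N)$, respectively.
\item For $N\ge2$,
\begin{align}
P_N(x-1,x+1,\xx')&=[2][3][4]\prod_{k\ge3}[3\pm(x-x_k)]\cdot P_{N-1}(x,\xx'),\label{eq:Prec}\\
H_N(x-1,x+1,\xx')&=[1][2][3][4]\prod_{k\ge3}[3\pm(x-x_k)][2\pm(x-x_k)]\cdot H_{N-2}(\xx').\label{eq:Hrec}
\end{align}
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $v=x_{i+1}-x_i$.
Insert $R(v)R(-v)$ on the southwest arcs $i,i+1$, which multiplies the partition function by $[3\pm v]$.
Move $R(v)$ north and $R(-v)$ east.
This exchanges $x_i$ and $x_{i+1}$.
On the pillow the two vertices meet again and give $[3\pm v]$.
On the cone the boundary forces their orientations, with weights $[3-v]$ and $[3+v]$.

(b) Remove the curl $(1,1)$, which gives $\kappa(1)=C$.
Row $1$ and column $1$ then form a strand that turns inside the innermost remaining arc.
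We call such a strand a \emph{hook $(r,y)$} when its row has parameter $r$ and its column has parameter $y$.
The bound on the exponents follows as for the triangle, since the arrows along the hook change direction an even number of times, also on the cone.

A hook forms a bigon with the innermost arc.
If that arc has parameter $x_k$, the angles of the bigon are $1+r-x_k$ and $1+x_k-y$.
So by (R2), a hook $(x-1,x+1)$ can be pulled out through all the arcs, with the factor
\begin{equation}\label{eq:hook}
\prod_k[3\pm(x-x_k)].
\end{equation}
The free strand has weight $2$ on the pillow and weight $1$ on the cone.
For the hook $(x_1-t,x_1+t)$, the coefficient of $z_1^{-(N-1)}$ does not depend on $t$.
Comparing $t=0$ with $t=1$ gives the limits.

(c) Remove the curl $(1,1)$.
The vertex $(2,1)$ has southwest angle $3$, so by (R0) it joins west to south and north to east.
Then $(1,2)$ is a curl of angle $-1$, which we remove.
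The factor so far is $[2][3][4]$.

The vertex $(2,2)$ is now $R(2)$ on the first two columns, and we move it north.
Column $1$ and row $1$ then form a hook $(x-1,x+1)$, while column $2$ and row $2$ form a hook $(x+1,x-1)$.
Pull out the first hook, with the factor \eqref{eq:hook} over $k\ge3$.

Consider the pillow, which we may draw on the sphere.
The freed strand joins the two left legs of $R(2)$ and makes it a curl of angle $1$, which gives $\kappa(1)$.
The second hook is now a closed line.
Slide the row of a closed hook $(r,y)$ along the southwest arcs until it lies just west of the column of the hook.
Its southwest angles $1+r-x_k$ become southeast angles, so by \eqref{eq:angles} it becomes a column with parameter $r-1$.
Thus a closed hook $(r,y)$ is a closed pair of columns $(r-1,y)$.
By Lemma~\ref{lem:grid}(iii), the closed hooks $(x+1,x-1)$ and $(x,x)$ give the same partition function.
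Together with the factor $\kappa(1)$, the latter gives $P_{N-1}(x,\xx')$.
This proves \eqref{eq:Prec}.

On the cone, the north boundary forces the orientation of $R(2)$, with weight $[1]$.
The second hook forms a triangle with row $k$ and column $l$, initially for $k=l=3$.
Its angles are
\[
1+x-x_k,\qquad 1-x+x_l,\qquad 1+x_k-x_l,
\]
and they add up to $3$.
Repeated use of (R3) therefore moves the hook to the north and east of the remaining grid.
It still crosses the columns as a row with parameter $x+1$, and the rows as a column with parameter $x-1$.
Starting from its two ends, the ice rule forces all arrows at its vertices to point west or north.
The weights of these vertices multiply to $\prod_{k\ge3}[2\pm(x-x_k)]$, and the rest of the diagram is the cone for $\xx'$.
This proves \eqref{eq:Hrec}.
\end{proof}

\section{The solution of the recursions for the triangle and the pillow}\label{sec:sum}
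In this section we show that the right-hand sides in Theorems~\ref{thm:main} and~\ref{thm:torus} have the properties just established.
We assume $\eta/\pi\notin\mathbb Q$, identify $+,0,-$ with $1,0,-1$, and put
\[
W_{\sigma,\tau}(x,y)=g_{\sigma,\tau}(x-y)\,g_{\sigma,-\tau}(x+y),\qquad
\gamma(x)=\frac{\kappa(2+2x)\kappa(2-2x)}{[2\pm2x]}.
\]
The functions $D$ and $p_\sigma$ have period $\pi/\eta$, and $D$ is even.
The following identities are read off from the matrix $g$, for each of the three values of $\tau$:
\begin{align}
g_{\sigma,\tau}(u)&=g_{\tau,\sigma}(-u)=g_{-\sigma,-\tau}(-u),\label{eq:g0}\\
g_{+,\tau}(u+\hf)\,g_{-,\tau}(u-\hf)&=g_{0,\tau}(u+\hf)\,g_{0,\tau}(u-\hf),\label{eq:g1}\\
g_{\sigma,\tau}(u+1)\,g_{\sigma',\tau}(u-1)&=D(u)\,g_{\sigma+\sigma',\tau}(u)\qquad(\sigma>\sigma'),\label{eq:g2}\\
W_{+,\tau}(\hf,y)&=W_{0,\tau}(\hf,y).\label{eq:g3}
\end{align}
The factors $p_\sigma$ satisfy matching identities.

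\begin{lemm}\label{lem:p}
In both models,
\begin{align}
D(0)\,p_+(x+\hf)\,p_-(x-\hf)&=D(2x)\,p_0(x+\hf)\,p_0(x-\hf),\label{eq:p1}\\
D(0)\,p_+(x+1)\,p_-(x-1)&=\gamma(x)\,p_0(x),\label{eq:p2}\\
D(2x-1)\,p_+(x+1)\,p_0(x-1)&=\gamma(x)\,p_+(x),\label{eq:p3}\\
p_+(x)+p_0(x)+p_-(x)&=d\,\kappa(1)/C.\label{eq:p4}
\end{align}
\end{lemm}
\begin{proof}
Since $D(0)=[2]^2/[1]^2$, identity \eqref{eq:p2} is immediate from the definitions.
After cancelling common factors, \eqref{eq:p3} becomes
\begin{equation}\label{eq:K}
h(x+1)\,h(2-x)\,[1+2x]\,[3-2x]=\kappa(2x)\,\kappa(2-2x),
\end{equation}
and \eqref{eq:p1} becomes \eqref{eq:K} with $x+\hf$ in place of $x$.
In the loop model both sides of \eqref{eq:K} equal $[3+2x][5-2x]$.
In the ice model we have $\kappa(2x)=2[x+\frac32]\cos\eta(x-\frac32)$, and both sides equal
\[
4\,[x+\tfrac32]\,[\tfrac52-x]\cos\eta(x+\hf)\cos\eta(x-\tfrac32).
\]

The left side of \eqref{eq:p4} is even and has period $\pi/\eta$.
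It is therefore even about each zero of $[2x]$, and cannot have a simple pole there.
At $x=\hf$ the functions $h(x)$ and $h(1-x)$ have opposite residues, and $h(\frac32)=\kappa(1)/[2]$.
So the poles of $p_+$ and $p_0$ cancel there.
All other possible poles are obtained from this one by evenness and periodicity; in the loop model the $p_\sigma$ have period $\pi/(2\eta)$.
As $e^{2\ii\eta x}$ tends to $0$ or $\infty$, the sum tends to $2$ in the ice model and to $1+\cos5\eta/\cos\eta$ in the loop model.
It is thus constant, and both values equal $d\kappa(1)/C$.
\end{proof}

\begin{prop}\label{prop:sum}
The function $C^N\prod_{i<j}[2\pm x_i\pm x_j]\,S_N$ has all the properties stated for $Z_N$ in Proposition~\ref{prop:Z}.
The function $C^N\prod_{i<j}[2\pm(x_i-x_j)]\,\overline S_N$ has all the properties stated for $P_N$ in Proposition~\ref{prop:PH}.
\end{prop}
\begin{proof}
By \eqref{eq:g0}, $S_N$ is symmetric and even in each variable.
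Fix generic $x_2,\dots,x_N$.
Each summand is a rational function of $z_1$ with simple poles; here we use that $g_{+,-}(u)=[u+1][u-4]/([u-1][u-2])$.
Up to symmetry and periodicity, the possible poles are the following.

\emph{The zeros of $[2x_1]$, and $x_1=x_2$.}
A simple pole at these points is ruled out by evenness and by symmetry, respectively.

\emph{The point $x_1=\hf$.}
Only the terms with $\sigma_1\in\{+,0\}$ are singular.
Their residues cancel in pairs, by \eqref{eq:p4} and \eqref{eq:g3}.
In the loop model the same holds at $\hf+\frac{\pi}{2\eta}$, because $W_{\sigma,\tau}(x+\frac\pi{2\eta},y)=W_{\sigma,\tau}(x,y+\frac\pi{2\eta})$.

\emph{The point $x_1=x_2+1$.}
The singular terms have $(\sigma_1,\sigma_2)=(+,-)$ or $(0,0)$.
The residue of $g_{+,-}$ at $1$ is $-D(0)$ times that of $g_{0,0}$.
So these terms cancel in pairs, by \eqref{eq:g1} and \eqref{eq:p1}.

\emph{The point $x_1=x_2+2$.}
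Write $x_2=x-1$.
The singular terms are those with $\sigma_1>\sigma_2$.
As $u\to2$, both $[2-u]g_{+,0}(u)$ and $[2-u]g_{0,-}(u)$ tend to $[1][3]/[2]$, and $[2-u]g_{+,-}(u)$ tends to $D(0)$ times this value.
Now use \eqref{eq:g2}, \eqref{eq:p2}, \eqref{eq:p3}, and \eqref{eq:p3} with $-x$ in place of $x$.
They turn the pairs $(+,0)$, $(+,-)$, $(0,-)$ into a single index $+$, $0$, $-$ at the point $x$, and give
\begin{equation}\label{eq:res}
\lim_{x_1\to x+1}[2-x_1+x_2]\,S_N(\xx)=\frac{[1][3]}{[2]}\,\gamma(x)\prod_{k\ge3}D(x-x_k)D(x+x_k)\cdot S_{N-1}(x,\xx').
\end{equation}

Only poles of the last kind survive, and the prefactor removes them.
As $z_1\to\infty$, every $W_{\sigma,\tau}(x_1,x_k)$ tends to $1$.
By \eqref{eq:p4}, $S_N$ therefore tends to $(d\kappa(1)/C)S_{N-1}(x_2,\dots,x_N)$.
This proves properties (a) and (b).
Property (c) follows from \eqref{eq:res}, from $C[1]/[2]=[2]$, and from
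\[
[2\pm(u+1)]\,[2\pm(u-1)]\,D(u)=[3\pm u]\,[2\pm u].
\]

For $\overline S_N$ the factors that depend on $x_i+x_j$ are absent and the $\bar p_\sigma$ are constants.
So only the poles at $x_1-x_k\in\{0,\pm1,\pm2\}$ arise.
We have $D(0)\bar p_+\bar p_-=\bar p_0=1$ and $\bar p_++\bar p_0+\bar p_-=2$.
These equations replace Lemma~\ref{lem:p}, with $1$ in place of $\gamma(x)$, $D(2x)$ and $D(2x-1)$.
The same argument now applies, with $z_1\to0$ in place of $z_1\to\infty$.
\end{proof}

\section{The cone at $\eta=\pi/4$ as a resultant}\label{sec:res}
In this section we factor $H_N$ at the value of $\eta$ that corresponds to uniform triangular ice.

\begin{defi}
Let $N\ge1$, $m=\lfloor N/2\rfloor$ and $m'=\lfloor(N-1)/2\rfloor$.
Split $E(t)=\prod_{i=1}^N(1+z_it)=\sum_ke_kt^k$ into its even and odd parts:
\[
E(t)=a(-t^2)+t\,b(t^2),\qquad a(T)=\prod_{j=1}^m(1-\alpha_jT),\qquad b(T)=e_1\prod_{k=1}^{m'}(1+\beta_kT).
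\]
We define $Y_N(z_1,\dots,z_N)=e_1^m\prod_{j,k}(\alpha_j+\beta_k)$, and $Y_0=1$.
\end{defi}

Thus $Y_N$ is a resultant, given by a Sylvester determinant of order $m+m'=N-1$ with entries $0$ and $\pm e_k$.
It is a symmetric polynomial of degree at most $N-1$ in each variable.
For example, $Y_1=1$, $Y_2=e_1$ and $Y_3=e_1e_2+e_3$.

\begin{lemm}\label{lem:Y}
For $N\ge2$,
\begin{align}
Y_N(0,z_2,\dots,z_N)&=z_2\cdots z_N\,Y_{N-1}(z_2,\dots,z_N),\label{eq:Y0}\\
Y_N(-z,z,z_3,\dots,z_N)&=\frac{(-1)^Nz}{2\ii}\Bigl(\prod_{k\ge3}(z+\ii z_k)^2-\prod_{k\ge3}(z-\ii z_k)^2\Bigr)Y_{N-2}(z_3,\dots,z_N).\label{eq:Y1}
\end{align}
\end{lemm}
\begin{proof}
Let $z_1=0$.
If $N$ is even, one $\alpha_j$ vanishes, and $Y_N/Y_{N-1}=e_1\prod_k\beta_k=e_{N-1}$.
If $N$ is odd, one $\beta_k$ vanishes, and $Y_N/Y_{N-1}=\prod_j\alpha_j=e_{N-1}$.
This proves \eqref{eq:Y0}.

Both sides of \eqref{eq:Y1} vanish for $N=2$.
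For $N\ge3$, let $E,a,b,\alpha_j,\beta_k$ refer to $z_3,\dots,z_N$.
Adjoining $-z$ and $z$ multiplies $E$ by $1-z^2t^2$.
This keeps $e_1$ and adjoins $-z^2$ both to the $\alpha_j$ and to the $\beta_k$.
Hence
\[
\frac{Y_N}{Y_{N-2}}=-2z^2e_1\prod_j(\alpha_j-z^2)\prod_k(\beta_k-z^2)=2(-z^2)^{N-2}\,a(z^{-2})\,b(-z^{-2}).
\]
It remains to note that $E(\ii/z)^2-E(-\ii/z)^2=(4\ii/z)\,a(z^{-2})\,b(-z^{-2})$.
\end{proof}

\begin{theo}\label{thm:res}
For $\eta=\pi/4$,
\begin{equation}\label{eq:HY}
H_N(\xx)=2^{N/2}\prod_{i<j}\frac{z_i+z_j}{4z_iz_j}\cdot Y_N(z_1,\dots,z_N).
\end{equation}
\end{theo}
\begin{proof}
We use induction on $N$. The cases $N=0,1$ are clear, since $H_1=C=\sqrt2$.

At $\eta=\pi/4$ we have $[4]=0$, and the two points $x_1=x_2\pm2$ give the same value $z_1=-z_2$.
We therefore approach this value of $\eta$ by a limit.
Let $F(x_1)=H_N(\xx)$, and write the right side of \eqref{eq:Hrec} as $[4]V(x)$.
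Symmetry and periodicity give, for every $\eta$,
\[
F(x_2+2)=[4]\,V(x_2+1),\qquad F(x_2-2+\pi/\eta)=[4]\,V(x_2-1).
\]
Subtract these equations, divide by $4-\pi/\eta$, and let $\eta\to\pi/4$.
We obtain
\[
F(x_2+2)=0,\qquad F'(x_2+2)=\tfrac\pi4\bigl(V(x_2-1)-V(x_2+1)\bigr).
\]
Now $[1][2][3]=\hf$, $[3\pm u]=\hf\cos\frac{\pi u}2$ and $[2\pm u]=\hf(1+\cos\frac{\pi u}2)$.
With $s_k=\sin\frac{\pi}{2}(x_2-x_k)$, this yields
\begin{equation}\label{eq:der}
F'(x_2+2)=\frac\pi8\Bigl(\prod_{k\ge3}\frac{s_k(s_k+1)}4-\prod_{k\ge3}\frac{s_k(s_k-1)}4\Bigr)H_{N-2}(\xx').
\end{equation}

The right side of \eqref{eq:HY} also vanishes at $x_1=x_2+2$.
Put $z=z_2$.
By the induction hypothesis, its derivative in $x_1$ at that point is
\[
\frac{\pi\ii}{4z}\prod_{k\ge3}\frac{z^2-z_k^2}{16z^2z_k^2}\cdot\frac{Y_N(-z,z,z_3,\dots,z_N)}{Y_{N-2}(z_3,\dots,z_N)}\,H_{N-2}(\xx').
\]
We have $z^2-z_k^2=2\ii zz_ks_k$, and $(z+\epsilon\ii z_k)^2=2\ii zz_k(s_k+\epsilon)$ for $\epsilon\in\{1,-1\}$.
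So by \eqref{eq:Y1}, this derivative equals \eqref{eq:der}.

By symmetry, the difference of the two sides of \eqref{eq:HY} has a double zero at each of the $N-1$ points $z_1=-z_k$.
It is a Laurent polynomial in $z_1$ with exponents between $-(N-1)$ and $N-1$.
Its coefficient of $z_1^{-(N-1)}$ vanishes by Proposition~\ref{prop:PH}(b), \eqref{eq:Y0} and induction, since $[2\pm(x_1-x_k)]=(z_1+z_k)^2/(4z_1z_k)$.
Hence the difference is zero.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By continuity we may assume $\eta/\pi\notin\mathbb Q$ and take $x_2,\dots,x_N$ generic.
We use induction on $N$, starting from $N=0$.
By Propositions~\ref{prop:Z} and~\ref{prop:sum}, the difference of the two sides is a polynomial in $z_1+z_1^{-1}$ of degree less than $2(N-1)$.
It vanishes at $x_1=2+x_k$ and at $x_1=2-x_k$ for $2\le k\le N$.
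These points give $2(N-1)$ distinct values of $z_1+z_1^{-1}$, so the difference is zero.
\end{proof}

To pass to the triangular lattice we use Baxter's resolution of a vertex of degree six, as in \cite{DFG,Yos}, together with its analogues for degrees two and four.
For $\eta=\pi/4$, the \emph{normalized weights} are the ice weights multiplied by $\sqrt2$.
A vertex then has weight $\sqrt2$ if its incoming edges bound a corner of angle $1$.
It has weight $1$ if they bound a corner of angle $2$ or are opposite.

\begin{lemm}\label{lem:contract}
Consider a face with $m\in\{1,2,3\}$ vertices, all of whose angles are $1$.
Direct its $2m$ outer legs so that $m$ of them are incoming.
Then the sum of the normalized weights over the orientations of its sides is $2$.
\end{lemm}
\begin{proof}
If each vertex has exactly one incoming outer leg, the sides must form a directed cycle.
There are two such cycles, each of weight $1$.
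Otherwise, since $m\le3$, exactly one vertex has two incoming outer legs and exactly one has none.
The sides are then forced.
These two vertices have weight $\sqrt2$, and a third vertex, if present, has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
For $N=1$ both statements follow from \eqref{eq:p4}, so let $N\ge2$.
At $\xx=(\hf,\dots,\hf)$, the southwest angle of the vertex $(j,i)$ is $0$ if $i$ and $j$ are both even, $2$ if both are odd, and $1$ otherwise.
By (R0), each of the $\binom N2$ vertices of the first kind joins west to north and south to east.
The $N$ vertices $(2N,2k-1)$ then become curls of angle $1$, and we remove them.
Call the resulting diagram $\Gamma$, so that
\[
Z_N(\hf,\dots,\hf)=\kappa(1)^N[3]^{\binom N2}Z(\Gamma).
\]
By Theorem~\ref{thm:main},
\begin{equation}\label{eq:Gamma}
Z(\Gamma)=\bigl(C/\kappa(1)\bigr)^N\bigl([1][2]^2\bigr)^{\binom N2}S_N(\hf,\dots,\hf).
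\end{equation}

Let $f(i,j)$ be the face between columns $i,i+1$ and rows $j,j+1$, where $i=0$ refers to the faces inside the west arcs.
Color $f(2k,2l-1)$ black for $0\le k<l\le N$, and label it $(k,l)$.
Color $f(2k-1,2l)$ white for $1\le k\le l<N$.
Each white face is a triangle.
Each vertex of $\Gamma$ has one white corner and, opposite to it, one black corner, both of angle $1$.
The white face $f(2k-1,2l)$ touches the black faces $(k-1,l)$, $(k-1,l+1)$ and $(k,l+1)$.
So the black faces correspond to the vertices of $T_N$, and the white faces correspond to its upward unit triangles.
These triangles partition the edges of $T_N$.

(a) Contracting every black face turns $\Gamma$ into $T_N$.
By Lemma~\ref{lem:contract}, the normalized partition function $2^{\frac32\binom N2}Z(\Gamma)$ is $2^{\binom{N+1}2}$ times the number of Eulerian orientations of $T_N$.
In \eqref{eq:Gamma} we have $\kappa(1)=C$ and $[1][2]^2=2^{-1/2}$, and the claim follows.

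(b) Flipping every white triangle by (R3) turns $\Gamma$ into the medial graph of $T_N$.
The corners that face the vertices of $T_N$ have angle $2$.
A choice of smoothings corresponds to a set $F$ of edges of $T_N$, with weight $[1]$ for an edge in $F$ and $[2]$ for an edge outside $F$.
By Euler's formula it has $2k(F)+|F|-\binom{N+1}2$ closed curves.
Since $d^2=Q$ and $d[1]/[2]=w$, we get
\[
d^{\binom{N+1}2}\,Z(\Gamma)=[2]^{3\binom N2}\sum_FQ^{k(F)}w^{|F|}.
\]
Now substitute \eqref{eq:Gamma} and use $dC/[4]=w(w+3)/(w+1)$.
\end{proof}

\begin{exam}
Take the ice model with $\eta=\pi/4$, and let $c_k$ be the elementary symmetric polynomials in the variables $\sqrt2\cos(\pi x_i/2)$.
Then
\[
S_1=2,\qquad S_2=4+\frac8{c_1},\qquad S_3=8+\frac{16\,(c_1^2+5c_1+2c_2+c_3+5)}{c_1c_2-c_3}.
\]
At $x_i=\hf$ all these variables equal $1$, and we get $2$, $8$ and $80$.
This agrees with the $1$, $2$ and $10$ Eulerian orientations of $T_1$, $T_2$ and $T_3$.
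\end{exam}

\begin{lemm}\label{lem:hex}
Let $\eta=\pi/4$ and $\xx=(\hf,-\hf,\dots,\hf,-\hf)$, of length $2n$.
The numbers of cyclically symmetric $20$V configurations in Theorems~\ref{thm:torus} and~\ref{thm:hex} are $2^{n^2}P_{2n}(\xx)$ and $2^{n^2}H_{2n}(\xx)$, respectively.
\end{lemm}
\begin{proof}
Divide the grid into $2\times2$ blocks, with horizontal and vertical coordinates $0\le k,l<n$.
The northwest vertex of a block has southwest angle $0$.
By (R0) it joins west to north and south to east, with normalized weight $1$.
The other three vertices then bound a triangle whose angles are all $1$.
Contract this triangle, and place the new vertex at $(k+\frac23)+(l+\frac13)\omega$.
The block $(k,l)$ is joined to the blocks $(k+1,l)$, $(k,l+1)$ and $(k+1,l+1)$.
So the grid becomes the part of the triangular lattice inside the rhombus $\{s+t\omega:0\le s,t\le n\}$.
The ends of the rows and columns become, in order, the edges that cross its sides.

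This rhombus and its two images under rotation about $0$ make up $\mathcal H_n$.
The southwest arcs glue its two sides through $0$ by that rotation.
The northeast arcs glue the other two sides by the rotation by $120^\circ$ about $n(1+\omega)$.
The translations in the group generated by these two rotations are those that glue the opposite sides of $\mathcal H_n$.
Thus the cone and the pillow become the quotients of the hexagon and of the torus by the cyclic symmetry.

By Lemma~\ref{lem:contract}, each symmetric configuration has normalized weight $2^{n^2}$.
There are $4n^2$ vertices in the grid, so normalization multiplies the partition function by $2^{2n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Take $\eta$ and $x_2,\dots,x_N$ generic, and use induction on $N$.
By Propositions~\ref{prop:PH} and~\ref{prop:sum}, the difference of the two sides is a Laurent polynomial in $z_1$ with exponents between $-(N-2)$ and $N-1$.
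It vanishes at the $2(N-1)$ points $x_1=x_k\pm2$, so it is zero.
The enumeration follows from Lemma~\ref{lem:hex}, because the prefactor equals $2^{n-n^2}$ at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
At the point of Lemma~\ref{lem:hex}, $n$ of the $z_i$ equal $e^{\pi\ii/4}$ and the other $n$ equal $e^{-\pi\ii/4}$.
So $\prod_iz_i=1$ and $\prod_{i<j}(z_i+z_j)=2^{n(n-1)+n^2/2}$.
By Theorem~\ref{thm:res}, the number of configurations is
\begin{equation}\label{eq:count}
2^{2n-3n^2/2}\,Y_{2n}.
\end{equation}
In particular $Y_{2n}\ge0$.

Put $y=t+t^{-1}$, $\theta_j=(2j-1)\pi/(2n)$ and $\phi_k=k\pi/n$.
We have $E(t)=t^n(y+\sqrt2)^n$ and $E(-t)=t^n(y-\sqrt2)^n$.
Therefore
\[
a(-t^2)=t^n\prod_{j=1}^n\bigl(y-\ii\sqrt2\cot\theta_j\bigr),\qquad
b(t^2)=\sqrt2\,n\,t^{n-1}\prod_{k=1}^{n-1}\bigl(y-\ii\sqrt2\cot\phi_k\bigr).
\]
Both sets of cotangents are symmetric about $0$.
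With $\lambda_j=2\sin\theta_j$ and $\mu_k=2\sin\phi_k$, it follows that
\[
a(T)^2=\prod_{j=1}^n\bigl(1-8\lambda_j^{-2}T+T^2\bigr),\qquad
b(T)^2=2n^2\prod_{k=1}^{n-1}\bigl(1+8\mu_k^{-2}T+T^2\bigr).
\]
So the $\alpha$'s, each taken twice, fall into pairs $\alpha,\alpha^{-1}$ with sums $8\lambda_j^{-2}$.
The $\beta$'s, each taken twice, fall into pairs $\beta,\beta^{-1}$ with sums $8\mu_k^{-2}$.
Two such pairs contribute
\[
(\alpha+\beta)(\alpha+\beta^{-1})(\alpha^{-1}+\beta)(\alpha^{-1}+\beta^{-1})=(\alpha+\alpha^{-1}+\beta+\beta^{-1})^2
\]
to $Y_{2n}^4$.
Using $e_1=\sqrt2\,n$, $\prod_{j=1}^n\lambda_j=2$ and $\prod_{k=1}^{n-1}\mu_k=n$, we obtain
\[
Y_{2n}=(\sqrt2\,n)^n\prod_{j=1}^n\prod_{k=1}^{n-1}\bigl(8\lambda_j^{-2}+8\mu_k^{-2}\bigr)^{1/2}
=2^{3n^2/2-2n}\cdot2\prod_{j=1}^n\prod_{k=1}^{n-1}\bigl(\lambda_j^2+\mu_k^2\bigr)^{1/2}.
\]
Since $\mu_n=0$, the factor $2=\prod_j\lambda_j$ supplies the terms with $k=n$.
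Substituting into \eqref{eq:count} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ale} O. Alekseev, \emph{Form factors of descendant operators in the Bullough--Dodd model}, arXiv:1210.2818.
\bibitem{BJJNZ} Z. Bajnok, J. L. Jacobsen, Y. Jiang, R. I. Nepomechie and Y. Zhang, \emph{Cylinder partition function of the 6-vertex model from algebraic geometry}, arXiv:2002.09019.
\bibitem{Bax69} R. J. Baxter, \emph{F model on a triangular lattice}, J. Math. Phys. 10 (1969), 1211--1216.
\bibitem{Bax82} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{Bax87} R. J. Baxter, \emph{Perimeter Bethe ansatz}, J. Phys. A 20 (1987), 2557--2567.
\bibitem{BL} V. Brazhnikov and S. Lukyanov, \emph{Angular quantization and form factors in massive integrable models}, Nuclear Phys. B 512 (1998), 616--636.
\bibitem{CHK} S. Corteel, F. Huang and C. Krattenthaler, \emph{Domino tilings of generalized Aztec triangles}, arXiv:2305.01774.
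\bibitem{DF} P. Di Francesco, \emph{Twenty vertex model and domino tilings of the Aztec triangle}, arXiv:2102.02920.
\bibitem{DFG} P. Di Francesco and E. Guitter, \emph{Twenty-vertex model with domain wall boundaries and domino tilings}, arXiv:1905.12387.
\bibitem{FSA} I. Fischer and F. Schreier-Aigner, \emph{$(-1)$-enumerations of arrowed Gelfand--Tsetlin patterns}, arXiv:2302.04164.
\bibitem{GG} A. Garbali and A. Gunna, \emph{Shuffle algebras, lattice paths and Macdonald functions}, arXiv:2312.06138.
\bibitem{GZJ} A. Garbali and P. Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.
\bibitem{HJKOS} Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, \emph{Free field approach to the dilute $A_L$ models}, arXiv:math/9902150.
\bibitem{Ize} A. G. Izergin, \emph{Partition function of a six-vertex model in a finite volume}, Soviet Phys. Dokl. 32 (1987), 878--879.
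\bibitem{JJZ} J. L. Jacobsen, Y. Jiang and Y. Zhang, \emph{Torus partition function of the six-vertex model from algebraic geometry}, arXiv:1812.00447.
\bibitem{Kas} P. W. Kasteleyn, \emph{The statistics of dimers on a lattice I}, Physica 27 (1961), 1209--1225.
\bibitem{Kel} S. B. Kelland, \emph{Twenty-vertex model on a triangular lattice}, Austral. J. Phys. 27 (1974), 813--829.
\bibitem{Kor} V. E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. 86 (1982), 391--418.
\bibitem{KKS} C. Koutschan, C. Krattenthaler and M. J. Schlosser, \emph{Determinant evaluations inspired by Di Francesco's determinant for twenty-vertex configurations}, J. Symbolic Comput. 127 (2025).
\bibitem{Kup} G. Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. 156 (2002), 835--866.
\bibitem{Skl} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988), 2375--2389.
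\bibitem{VJ} E. Vernier and J. L. Jacobsen, \emph{Corner free energies and boundary effects for Ising, Potts and fully-packed loop models on the square and triangular lattices}, arXiv:1110.2158.
\bibitem{Yos} A. Yoshida, \emph{A probabilistic bijection between twenty-vertex configurations with a free west boundary and Gelfand--Tsetlin patterns avoiding three equal entries in a row}, arXiv:2605.21151.
\end{thebibliography}

\end{document}
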